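\documentclass{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Trans}{Trans}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Symmetries of translation surfaces of arbitrary infinite type}
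\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every orientable surface $S$ of infinite type, we classify the groups that occur as the isometry group of a translation structure on $S$. This removes the hypothesis that $S$ has no planar ends from the classification of Artigiani--Randecker--Sadanand--Valdez--Weitze-Schmith\"usen. Four new classes of groups appear in genus zero, and in every genus the finite groups are governed by their actions on the space of ends. We also prove that all countable subgroups of $\GL^+(2,\R)$ occur as Veech groups on $S$ if and only if $S$ has self-similar end space and genus zero or infinity. This disproves a conjecture stated by the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces in this paper are connected, oriented, second countable and without boundary. Those with infinitely generated fundamental group are said to have \emph{infinite type}. A \emph{translation structure} $M$ on a surface is an atlas whose transition maps are translations, defined away from a closed discrete set of cone points. The flat metric is not required to be complete. The orientation-preserving affine homeomorphisms of $M$ form a group $\Aff(M)$, and their derivatives form the \emph{Veech group} $\Gamma(M)<\GL^+(2,\R)$. The elements with derivative in $\SO(2,\R)$ form the \emph{isometry group} $\Isom(M)$, and those with trivial derivative form $\Trans(M)$. We call a group \emph{realizable on $S$} if it is isomorphic to $\Isom(M)$ for some translation structure $M$ on $S$.

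\begin{question}
Let $S$ be a surface of infinite type. Which groups are realizable on $S$? Is every countable subgroup of $\GL^+(2,\R)$ the Veech group of a translation structure on $S$?
\end{question}

Artigiani, Randecker, Sadanand, Valdez and Weitze-Schmith\"usen \cite[Theorem~1.2]{ARSVW} answered the first question for surfaces without planar ends. Depending on the surface, the realizable groups are the countable, the virtually cyclic, or the finite ones. They also stated the conjecture that the answer to the second question is always positive. We answer both questions for all surfaces of infinite type.

\subsection{Statement of the results}

Write $g(S)$ for the genus of $S$, $E(S)$ for its space of ends, and $E^g(S)$ for the closed set of non-planar ends. Homeomorphisms between sets of ends are always required to preserve planarity and non-planarity. A \emph{copy} of $A$ in $E(S)$ is a clopen subset homeomorphic to $A$.

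An end is a \emph{star point} if each of its neighborhoods contains a copy of $E(S)$. By compactness, a star point exists exactly when $E(S)$ is \emph{self-similar} in the sense of Mann and Rafi \cite{MR}. For a compact space $F$, let $F^\infty$ be the one-point compactification of $\N\times F$. We call $E(S)$ \emph{periodic} if it is homeomorphic to some $F^\infty$. Following \cite{SC,ARSVW}, the surface $S$ is \emph{translatable} if it has a \emph{topological translation}. This is a homeomorphism $h$ for which there are two distinct ends $e_\pm$ such that $h^{\pm n}(K)\to e_\pm$ for every compact $K\subset S$.

A \emph{function group} is a group of M\"obius transformations that preserves a non-empty connected open subset of the sphere and acts properly discontinuously on it. We do not require it to be finitely generated.

\begin{definition}\label{def:admissible}
Let a finite group $G$ act on $E(S)$, not necessarily faithfully, and let $B$ be the set of planar ends with non-trivial stabilizer. The action is \emph{admissible} if:
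\begin{enumerate}
\item every point of $B$ has cyclic stabilizer, and $B$ does not accumulate at any planar end;
\item when $g(S)<\infty$, the set $B$ embeds equivariantly in the closed surface of genus $g(S)$, for some faithful orientation-preserving action of $G$ on that surface.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $S$ be any surface of infinite type. The groups realizable on $S$ are, up to isomorphism, exactly the following.
\begin{enumerate}
\item If $g(S)=\infty$ and $E(S)$ is self-similar: the countable groups.
\item If $g(S)=\infty$, $S$ is translatable and $E(S)$ is not self-similar: the virtually cyclic groups.
\item If $g(S)=0$ and $E(S)$ is self-similar:
\begin{enumerate}
\item the function groups, if there is more than one star point;
\item the discrete groups of orientation-preserving isometries of the Euclidean or the hyperbolic plane, if the star point is unique and $E(S)$ is periodic;
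\item the free products of at most countably many cyclic groups, if the star point is unique and $E(S)$ is not periodic.
\end{enumerate}
\item If $g(S)=0$, $S$ is translatable and $E(S)$ is not self-similar: the groups $A$ and $A\rtimes\Z/2$, where $A$ is $\Z/n$ or $\Z\times\Z/n$ with $n\geq1$, and $\Z/2$ acts by inversion.
\item In all other cases: the finite groups that have an admissible action on $E(S)$.
\end{enumerate}
\end{theorem}

If there are no planar ends, then the trivial action is admissible and we recover \cite[Theorem~1.2]{ARSVW}. In genus zero, self-similarity alone no longer determines the answer. For instance, $\Z^2$ and all Fuchsian groups are realizable on the planar surface with end space $\omega+1$, but $\Z^2*\Z$ is not. On the planar surface with end space $\omega^\omega+1$, even $\Z^2$ is not realizable.

The criterion in (5) describes the finite groups on every surface.

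\begin{theorem}\label{thm:finite}
A finite group is realizable on a surface $S$ of infinite type if and only if it has an admissible action on $E(S)$.
\end{theorem}

Under a mild regularity condition, the criterion becomes numerical. Call a clopen neighborhood $U$ of an end $x$ \emph{good} if every clopen set of planar ends in $U$ has a copy in every neighborhood of $x$. If $x$ is planar, we also require that $U$ consist of planar ends. Call $S$ \emph{planar-stable} if every end has a good neighborhood. This holds when all ends have stable neighborhoods in the sense of \cite{MR}. It also holds when there are only countably many planar ends (Lemma~\ref{lem:countable}).

\begin{theorem}\label{thm:numerical}
Let $S$ be a planar-stable surface of infinite type. The homeomorphism group of $E(S)$ has only finitely many finite orbits of planar ends. Let $n_1,\dots,n_k$ be their cardinalities, and let $G$ be a finite group.
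\begin{enumerate}
\item If $g(S)=\infty$, then $G$ is realizable on $S$ if and only if each $n_i$ is a sum of indices of cyclic subgroups of $G$, with repetitions allowed.
\item If $g(S)<\infty$, then $G$ is realizable on $S$ if and only if it has a faithful orientation-preserving action on the closed surface of genus $g(S)$ with pairwise disjoint invariant sets of cardinalities $n_1,\dots,n_k$.
\end{enumerate}
\end{theorem}

For example, $A_5$ is realizable on the Loch Ness monster with $n$ punctures exactly when $n=12a+20b+30c$ for integers $a,b,c\geq0$. Remark~\ref{rem:unstable} shows that without planar-stability the numbers $n_i$ do not determine the realizable finite groups.

The classification does not change if one insists on complete metrics. The last assertion of the next theorem answers \cite[Question~1.18]{ARSVW}.

\begin{theorem}\label{thm:geometry}
For a surface $S$ of infinite type and a group $G$, the following are equivalent.
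\begin{enumerate}
\item $G$ is realizable on $S$.
\item $G$ acts faithfully and properly discontinuously on $S$ by orientation-preserving homeomorphisms.
\item There is a complete translation structure $M$ on $S$ with $\Isom(M)=\Trans(M)\cong G$.
\end{enumerate}
Moreover, $G$ is the isometry group of a translation structure of finite area on $S$ if and only if $G$ is finite and realizable on $S$.
\end{theorem}

Finally, we determine the surfaces for which the conjecture on Veech groups holds.

\begin{theorem}\label{thm:veech}
For a surface $S$ of infinite type, the following are equivalent.
\begin{enumerate}
\item Every countable subgroup of $\GL^+(2,\R)$ equals $\Gamma(M)$ for some translation structure $M$ on $S$.
\item For some translation structure $M$ on $S$, the group $\Gamma(M)$ has a subgroup isomorphic to $\Q/\Z$.
\item $E(S)$ is self-similar and $g(S)\in\{0,\infty\}$.
\end{enumerate}
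\end{theorem}

\subsection{Previous results}

Building on work of Allcock \cite{All}, Aougab, Patel and Vlamis \cite{APV} studied isometry groups of hyperbolic surfaces without planar ends. They showed that finite genus, or a finite non-zero number of planar ends, excludes some finite groups, and they left open what the optimal condition on planar ends is. Fanoni and Fisac \cite{FF} realize all finite groups by hyperbolic metrics with discrete length spectrum when $g(S)=\infty$ and $E(S)\cong E(S)\sqcup E(S)$.

Some results of \cite{ARSVW} allow planar ends. Case (1) of Theorem~\ref{thm:main} for infinite groups and case (2) are contained in their Theorems~1.5--1.7; we include short proofs. Their Theorem~1.8 shows that a non-displaceable subsurface of finite type forces the isometry group to be finite. In genus zero they realize finitely generated free groups on surfaces with self-similar end space, and they ask about finite groups \cite[Proposition~4.4 and Question~4.9]{ARSVW}. The new content of Theorem~\ref{thm:main} is in (3), (4) and (5).

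The link between planar surfaces and function groups is due to Maskit \cite{Mas}. Georgakopoulos \cite{Geo} characterizes the finitely generated groups that act properly discontinuously on \emph{some} planar surface, and raises the problem of listing the planar surfaces on which an infinite group acts in this way.

In infinite genus, the realization of countable Veech groups on surfaces with self-similar end space is \cite[Theorem~1.12]{ARSVW}, which extends \cite{PSV,RV}. Theorem~\ref{thm:veech} adds the case of genus zero and the converse.

\subsection{Methods}

We treat topology and geometry separately. An infinite properly discontinuous group acts on the end compactification as a convergence group, and this gives the restrictions. Actions are built by equivariant connected sums, in the spirit of \cite{All,APV}. Their end spaces are identified by a shifting argument of the kind used in \cite{MR,APV}. We then turn an action into a translation structure by working near a one-dimensional spine of the quotient, a device borrowed from the immersion theory of open manifolds \cite{Whi}. As in \cite{PSV,ARSVW}, distinguished cone points and saddle connections exclude extra symmetries.

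\subsection{Open questions}

We do not determine the countable Veech groups on surfaces that fail the conditions of Theorem~\ref{thm:veech}. Also, our proofs show that Theorem~\ref{thm:main} lists the groups that act faithfully and conformally for some complex structure on $S$. We do not prove that each of them is the full automorphism group of such a structure.

\subsection{Organization of the paper}

Section~\ref{sec:top} deals with end spaces and topological actions. Section~\ref{sec:geo} constructs invariant translation structures. Theorems~\ref{thm:main}--\ref{thm:geometry} are proved in Section~\ref{sec:isom}, and Theorem~\ref{thm:veech} in Section~\ref{sec:veech}.

\section{Topological preliminaries}\label{sec:top}

An \emph{end space} is a compact, metrizable, totally disconnected space $X$ with a closed subset $X^g$ of points called non-planar. A surface is determined by its genus and its end space. Every end space $X$ occurs, with infinite genus if $X^g\neq\varnothing$ and with any finite genus otherwise \cite{Ric}. We use the following standard facts about the compact metrizable space $\widehat S=S\cup E(S)$; see \cite{AS,Ray,Ric}.
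\begin{itemize}
\item Every end has arbitrarily small \emph{standard} neighborhoods in $\widehat S$. These are open and connected, have connected complement, and are bounded by a simple closed curve in $S$.
\item The space $\widehat S\setminus E^g(S)$ is a surface of genus $g(S)$. It is closed if $g(S)<\infty$.
\item If $E(S)\subset K\subset\widehat S$ and $K$ is compact and totally disconnected, then $\widehat S\setminus K$ is a surface of genus $g(S)$ with end space $K$ and non-planar ends $E^g(S)$.
\end{itemize}

\subsection{Self-similar end spaces}

\begin{lemma}\label{lem:absorb}
Let $Z\subset X$ be closed subsets of an end space $X'$, on which we fix a metric. Suppose that $X'\setminus X$ is a finite or countable disjoint union of clopen sets $A_i$, and that there are points $z_i\in Z$ such that:
\begin{enumerate}
\item every neighborhood of $z_i$ in $X$ contains a copy of $A_i$ disjoint from $Z$;
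\item $\diam(A_i\cup\{z_i\})\to0$, if there are infinitely many $A_i$.
\end{enumerate}
Then there is a homeomorphism $X'\to X$ that is the identity on $Z$.
\end{lemma}

\begin{proof}
Put $A_{i,0}=A_i$. For $j\geq1$, choose pairwise disjoint copies $A_{i,j}\subset X\setminus Z$ of $A_i$ within distance $2^{-i-j}$ of $z_i$. This can be done one pair $(i,j)$ at a time, because the finitely many earlier copies are closed and miss $z_i$. For each $\varepsilon>0$, all but finitely many pairs with $j\geq0$ satisfy
\[
\diam(A_{i,j}\cup A_{i,j+1}\cup\{z_i\})<\varepsilon.
\]
In particular the $A_i$ accumulate only on $Z$. So $X\setminus Z$ is open in $X'$, and every $A_{i,j}$ is clopen in $X'$.

Let $f$ map each $A_{i,j}$ homeomorphically onto $A_{i,j+1}$ and be the identity elsewhere. This is a bijection $X'\to X$ that respects planarity. It is the uniform limit of the continuous maps that agree with $f$ on finitely many $A_{i,j}$ and with the identity elsewhere. Hence it is continuous, and a homeomorphism by compactness.
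\end{proof}

\begin{corollary}\label{cor:compare}
Let $X_1$ and $X_2$ be end spaces with a common non-empty closed subspace $Z$. Suppose that, for $\{k,l\}=\{1,2\}$, every point of $X_k\setminus Z$ has a clopen neighborhood $A$ such that every open subset of $X_l$ meeting $Z$ contains a copy of $A$ disjoint from $Z$. Then there is a homeomorphism $X_1\to X_2$ that is the identity on $Z$.
\end{corollary}

\begin{proof}
Glue $X_1$ and $X_2$ along $Z$ to get an end space $X'$. Partition $X_k\setminus Z$ into compact open sets $A_i$ with diameters tending to zero, each contained in one of the given neighborhoods. A compact subset of $X_k\setminus Z$ meets only finitely many $A_i$, so the distance from $A_i$ to $Z$ tends to zero. Lemma~\ref{lem:absorb}, with $z_i$ a point of $Z$ closest to $A_i$, gives $X'\cong X_l$. This holds for both values of $l$.
\end{proof}

We say that a point $x$ \emph{absorbs} $A$ if every neighborhood of $x$ contains a copy of $A$ that misses $x$. In that case Lemma~\ref{lem:absorb} gives $V\sqcup A\cong V$, fixing $x$, for every clopen neighborhood $V$ of $x$.

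For an end space $E$ with a base point $x$ and a non-empty countable set $I$, let $E^{\vee I}$ be the one-point compactification of $I\times(E\setminus\{x\})$. We identify the added point with $x$. The next lemma is essentially contained in \cite[Section~4]{MR} and \cite[Section~5]{APV}.

\begin{lemma}\label{lem:star}
Let $x$ be a star point of an end space $E$.
\begin{enumerate}
\item The point $x$ absorbs every compact open subset of $E\setminus\{x\}$.
\item Every clopen neighborhood of $x$, and every $E^{\vee I}$, is homeomorphic to $E$ by a map fixing $x$.
\item If $x$ is not the only star point, then the star points form a Cantor set and $E\sqcup E\cong E$.
\end{enumerate}
\end{lemma}

\begin{proof}
A homeomorphism of $E$ onto a clopen subset sends star points to star points. If $x$ is the only star point, every such map fixes $x$, and (1) follows. Otherwise every neighborhood of a star point contains another one. Then the closed set of star points is perfect and $x$ absorbs $E$, which gives (1) and (3). Part (2) follows from (1) and Corollary~\ref{cor:compare} with $Z=\{x\}$.
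\end{proof}

\subsection{Groups acting properly discontinuously}

We call an action on a surface \emph{proper} if it is faithful, orientation-preserving and properly discontinuous. A group with a proper action is countable. If $M$ has infinite type, then $\Isom(M)$ acts properly \cite[Corollary~2.19]{ARSVW}. Every proper action preserves a complete metric of constant curvature, and hence a complex structure \cite[Theorem~3.1]{HW}. In particular, stabilizers are finite cyclic groups that act locally by rotations, and the points with non-trivial stabilizer form a closed discrete set. The quotient map is a branched covering of surfaces.

\begin{proposition}\label{prop:limit}
Let an infinite group $G$ act properly on a surface $S$. Let $\Lambda\subset E(S)$ be the set of accumulation points in $\widehat S$ of the orbit of a point $p\in S$. Then $\Lambda$ does not depend on $p$, the action on $\widehat S\setminus\Lambda$ is properly discontinuous, and either $g(S)=0$ or $\Lambda\subset E^g(S)$. Moreover:
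\begin{enumerate}
\item if $|\Lambda|=2$, then a topological translation generates a subgroup of finite index in $G$;
\item if $|\Lambda|\neq2$, then every point of $\Lambda$ is a star point.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(g_n)$ be a sequence of distinct elements. After passing to a subsequence, $g_np\to a$ and $g_n^{-1}p\to b$ with $a,b\in\Lambda$. Let $U$ and $V$ be standard neighborhoods of $a$ and $b$ with $p\notin V$.

Let $K\subset S$ be compact and connected with $p\in K$. For large $n$, the set $g_n^{-1}K$ meets $V$ and misses $\partial V$, so it lies in $V$. Taking $K\supset\partial U$, we see that the connected set $g_n(\widehat S\setminus V)$ misses $\partial U$ for large $n$. It contains $g_np\in U$, so it lies in $U$. Thus
\begin{equation}\label{eq:conv}
g_n\to a\quad\text{uniformly on compact subsets of }\widehat S\setminus\{b\}.
\end{equation}
Every $a\in\Lambda$ arises in this way. The first two assertions follow from \eqref{eq:conv}, and the third follows by applying \eqref{eq:conv} to a handle.

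Property \eqref{eq:conv} says that $G$ is a convergence group on $\widehat S$ with limit set $\Lambda$. We use two facts about such groups \cite[Section~2]{Tuk}. If $|\Lambda|=2$, then some $h$ generates a subgroup of finite index, and $h^n$ and $h^{-n}$ converge to the two points of $\Lambda$ uniformly on compact sets outside $\Lambda$. If $|\Lambda|\geq3$, then $\Lambda$ is perfect and every orbit in $\Lambda$ is dense in $\Lambda$. The first fact is (1).

Put $E=E(S)$. If $\Lambda=\{x\}$, then $G$ fixes $x$. By \eqref{eq:conv}, $x$ absorbs $E\setminus W$ for every clopen neighborhood $W$ of $x$. Hence $W\cong E$, and $x$ is a star point.

If $|\Lambda|\geq3$, take a sequence as in \eqref{eq:conv} and $h\in G$ with $hb\neq b$. Choose a clopen partition $E=A_1\sqcup A_2$ with $b\notin A_1$ and $hb\notin A_2$. Both $g_nA_1$ and $g_nh^{-1}A_2$ converge to $a$. As $Ga$ is dense in $\Lambda$, every open set meeting $\Lambda$ contains a copy of $A_1$ and a copy of $A_2$. As $\Lambda$ is perfect, these copies can be chosen disjoint, and then their union is a copy of $E$.
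\end{proof}

\subsection{Translatable surfaces}

We need a version of \cite[Remark~2.12 and Lemma~2.13]{ARSVW}.

\begin{lemma}\label{lem:translatable}
Let $h$ be a topological translation of $S$ with ends $e_\pm$. Then $g(S)\in\{0,\infty\}$, and $E(S)\cong F^\infty\sqcup F^\infty$ for a possibly empty end space $F$. The two added points are $e_\pm$, and both are non-planar if $g(S)=\infty$. If $E(S)$ is not self-similar, then all its homeomorphisms preserve $\{e_+,e_-\}$.
\end{lemma}

\begin{proof}
After replacing $h$ by $h^2$, the group $\langle h\rangle$ acts properly with limit set $\{e_+,e_-\}$. Proposition~\ref{prop:limit} gives the statements about genus. Let $U\subset E(S)$ be clopen with $e_+\in U$ and $e_-\notin U$. By \eqref{eq:conv}, $h^nU\subset U$ for large $n$, so $W=\bigcup_{n\geq0}h^nU$ is clopen. Put $F=W\setminus hW$. By \eqref{eq:conv} again, the sets $h^nF$, $n\in\Z$, partition $E(S)\setminus\{e_+,e_-\}$ and converge to $e_\pm$ as $n\to\pm\infty$.

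If a homeomorphism moves $e_+$ or $e_-$ into some $h^nF$, then $F$ contains a copy of $F^\infty$. Every neighborhood of $e_+$ contains two disjoint copies of $F$, so $e_+$ is then a star point.
\end{proof}

\subsection{Equivariant connected sums}\label{ssec:sums}

Let $G$ act properly on a surface $R$. Let $(p_i)$ be a finite or infinite sequence of points with trivial stabilizer whose images in $R/G$ are distinct and form a closed discrete set. Let $T_i$ be surfaces. Choose a locally finite invariant family of disjoint closed disks around the points $gp_i$, and replace the disk at $gp_i$ by a copy of $T_i$ minus an open disk. We say that the resulting surface $R'$ is obtained by \emph{attaching $T_i$ along the orbit of $p_i$}.

The group $G$ acts properly on $R'$, and the quotient is the connected sum of $R/G$ and the $T_i$. The space $E(R')$ consists of $E(R)$ and one copy of $E(T_i)$ for each point $gp_i$. A sequence of distinct copies converges to $e\in E(R)$ exactly when the corresponding points do. The end $e$ is non-planar in $R'$ exactly when it is non-planar in $R$ or is a limit of points $gp_i$ with $g(T_i)>0$.

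\section{Geometrical preliminaries: invariant translation structures}\label{sec:geo}

In this section $G$ acts properly on a surface $S$. We fix an invariant complex structure and write $\pi\colon S\to Q=S/G$ for the quotient map.

\begin{lemma}\label{lem:spine}
If $Q$ is not compact, then there is an infinite, locally finite, properly embedded graph $\Theta\subset Q$, with smooth edges and no loops, that has the following properties.
\begin{enumerate}
\item Every branch value of $\pi$ is a vertex.
\item Cutting $Q$ along $\Theta$ gives topological closed half-planes, each bounded by a bi-infinite edge path.
\item For every open regular neighborhood $N$ of $\Theta$, the set $\pi^{-1}(N)$ is equivariantly homeomorphic to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate $Q$ smoothly, with the branch values among the vertices. The dual graph is infinite, connected and locally finite. Choose a maximal family of disjoint rays in it. By K\"onig's lemma, the remaining vertices span a subgraph with finite components. Join a spanning tree of each component to one of the rays by a single edge. The result is a spanning forest in which every tree has one end.

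Let $\Theta$ consist of the edges of the triangulation that the forest does not cross. It contains every vertex, since the forest has no cycle. The triangles of one tree, glued along the edges that this tree crosses, form a simply connected one-ended surface with non-empty boundary. This is a closed half-plane, which proves (1) and (2).

The complement of $N$ consists of one smaller closed half-plane inside each component of $Q\setminus\Theta$. Stretching a collar over each of these gives a homeomorphism $N\to Q$ that is the identity near $\Theta$. It lifts equivariantly, because $\pi$ is a trivial covering over each component of $Q\setminus\Theta$.
\end{proof}

Call a proper action \emph{flexible} if $Q$ is not compact, or if the action is free and $Q$ is closed of genus at least $3$. Every proper action of a finite group on a non-compact surface is flexible.

\begin{proposition}\label{prop:flat}
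Let $G$ have a flexible action on a surface $S$ of infinite type. Then $S$ has a complete translation structure $M$ with $\Isom(M)=\Trans(M)=G$. If $G$ is finite, then $S$ also has a translation structure of finite area with this isometry group.
\end{proposition}

\begin{proof}
\textbf{Case 1: $Q$ is not compact.} Orient the edges of the graph $\Theta$ from Lemma~\ref{lem:spine} arbitrarily. In each complementary half-plane, draw three or four proper rays from every corner of the boundary path. Make them locally finite and disjoint apart from their starting points. Choose their number and their orientations so that incoming and outgoing edges or rays alternate around every vertex. The enlarged graph again cuts $Q$ into closed half-planes, and the boundary of each is now coherently oriented.

Give one edge $e_0$ of $\Theta$ length $1$, the other edges length $2$, and the rays infinite length. Identify each region with the Euclidean upper or lower half-plane, according as it lies to the left or to the right of its boundary. Do this so that the boundary is mapped isometrically to $\R$ with its positive orientation. The gluing maps are translations, so we obtain a translation structure on $Q$. The angle at a vertex is $\pi$ times its valence, which is at least $4$.

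Let $M$ be the pull-back of this structure to $S$. Then $G\leq\Trans(M)$. By adding pairs of rays at one endpoint of $e_0$, we arrange that the two endpoints of a lift of $e_0$ have different cone angles. Each cone point is the apex of a Euclidean cone of radius $1/2$. Each point at distance at least $1/4$ from the cone points is the center of a Euclidean disk of radius $1/4$. So $M$ is complete.

A non-horizontal trajectory leaving a cone point enters a half-plane and stays there. Hence the saddle connections of $M$, that is, the geodesic segments joining cone points with no cone point in their interior, are exactly the lifts of the edges of $\Theta$. An isometry therefore permutes the lifts of $e_0$. After composing with an element of $G$, it preserves one of them. It cannot exchange the endpoints, so it fixes this lift pointwise and is the identity. Thus $\Isom(M)=G$.

If $G$ is finite, choose a regular neighborhood $N$ of $\Theta$ of finite area, by making its countably many disks and bands small enough. Then $\pi^{-1}(N)\cong S$ has finite area and the same saddle connections as $M$. The same argument shows that its isometry group is $G$.

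\textbf{Case 2: $Q$ is closed.} In every genus at least $3$ there is a closed surface group $\Delta<\mathrm{PSL}(2,\R)$ that is Fuchsian and not properly contained in another Fuchsian group \cite{Gre,Sin}. Give $Q$ the complex structure of $\mathbb H^2/\Delta$. Then $S=\mathbb H^2/K$ with $K$ normal in $\Delta$ and $\Delta/K=G$. Since $K$ is non-abelian, its normalizer is Fuchsian, and so it equals $\Delta$. Hence $G$ is the full conformal automorphism group of $S$. The pull-back of a non-zero holomorphic $1$-form on $Q$ defines a complete translation structure $M$. Isometries are conformal, so $G\leq\Trans(M)\leq\Isom(M)\leq G$.
\end{proof}

\section{Proofs of the results on isometry groups}\label{sec:isom}

Throughout this section $S$ has infinite type, $E=E(S)$, $Z=E^g(S)$ and $P=E\setminus Z$. We start with finite groups, which are needed for Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:finite}}\label{ssec:finite}

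By Proposition~\ref{prop:flat}, a finite group $G$ is realizable if and only if it acts properly on $S$. Such an action extends to a proper action on the surface $\widehat S\setminus Z=S\cup P$. There, stabilizers are cyclic and the points with non-trivial stabilizer form a closed discrete set. If $g(S)<\infty$, this surface is closed of genus $g(S)$ and contains $B$. So the induced action on $E$ is admissible.

Conversely, fix an admissible action and an invariant metric on $E$. Call a compact open set $U\subset P$ a \emph{block} with center $y\in U$ if the stabilizer $G_y$ preserves $U$ and acts freely on $U\setminus\{y\}$, and $gU\cap U=\varnothing$ for $g\notin G_y$. By admissibility, every planar end is the center of arbitrarily small blocks.

An invariant compact open subset of $P$ meets $B$ in a finite set. It is therefore a finite disjoint union of sets $GU$, where the $U$ are blocks as small as we like. Indeed, first remove such sets around the orbits in $B$. Then cover the rest by blocks with trivial stabilizer, and note that non-empty clopen subsets of these are again blocks. Hence
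\[
P=\bigsqcup_{i\geq1}GU_i
\]
for a finite or infinite sequence of blocks $U_i$, with $\diam U_i\to0$ in the infinite case. Let $y_i$ be the center of $U_i$ and $C_i=G_{y_i}$.

\begin{lemma}\label{lem:block}
Let $G$ act properly on a surface $R$, and let $q\in R$ have stabilizer $C_i$. Then $GU_i$ embeds equivariantly in $R$, with $U_i$ mapped into any prescribed neighborhood of $q$.
\end{lemma}

\begin{proof}
Take a small disk around $q$ that is rotated by $C_i$ and disjoint from its other translates. As above, $U_i\setminus\{y_i\}$ is a countable disjoint union of sets $C_iA_k$, where each $A_k$ is compact and open and has pairwise disjoint $C_i$-translates. Embed the $A_k$ in disjoint disks that lie in an open fundamental sector and converge to $q$. Send $y_i$ to $q$ and extend equivariantly.
\end{proof}

\textbf{Case 1: $g(S)<\infty$.} There are finitely many blocks. Let $R$ be the closed surface from Definition~\ref{def:admissible}. If $C_i\neq1$, let $q_i\in R$ be the image of $y_i$; its stabilizer is $C_i$. For the other indices choose points $q_i$ in distinct free orbits. By Lemma~\ref{lem:block}, $E$ embeds equivariantly in $R$. The complement of the image is homeomorphic to $S$, and $G$ acts properly on it.

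\textbf{Case 2: $g(S)=\infty$.} We construct a surface $R$ with end space $Z$ and then remove a suitably placed set $P$ from it.

For a fixed cyclic subgroup $C$, every accumulation point of $\{y_i:C_i=C\}$ lies in $Z$ and is fixed by $C$. There are finitely many subgroups. So there are an integer $i_0\geq0$ and points $z_i\in Z$, for $i>i_0$, such that $C_i$ fixes $z_i$ and $d(y_i,z_i)\to0$. If there are finitely many blocks, let $i_0$ be their number.

\subsubsection*{Blueprint}
Choose $G$-invariant clopen partitions $\mathcal P_0,\mathcal P_1,\dots$ of $Z$, each refining the previous one, with mesh tending to zero and with $\mathcal P_n=\{Z\}$ for $n\leq i_0$. Let $T$ be the rooted tree whose vertices of level $n$ are the elements of $\mathcal P_n$, with edges between consecutive levels given by inclusion. Its space of ends is equivariantly homeomorphic to $Z$. Let $v_i$ be the vertex of level $i$ that contains $z_i$, or the only vertex of level $i$ if $i\leq i_0$. Then $C_i$ fixes $v_i$.

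\subsubsection*{Vertex surface}
Write $G=\{g_1,\dots,g_m\}$. Let $\Sigma$ be the branched $G$-cover of a torus with monodromies $g_1,g_1^{-1},\dots,g_m,g_m^{-1}$ around $2m$ points and trivial monodromy along the handle. It is closed and connected and has positive genus. Every cyclic subgroup $C\leq G$, including the trivial one, is the stabilizer of a point $q_C\in\Sigma$.

\subsubsection*{Gluings}
Let $G$ act diagonally on the disjoint union of the surfaces $\Sigma\times\{v\}$, where $v$ runs over the vertices of $T$. Choose one edge $e=vw$ from each orbit of edges. Choose points $p_e\in\Sigma$ in pairwise distinct free orbits that avoid the points $q_C$. For every $g\in G$, form the connected sum at the pair of points $(gp_e,gv)$ and $(gp_e,gw)$. These points are all distinct, and finitely many of them lie in each copy of $\Sigma$. So the sums can be formed equivariantly and away from the orbits of the points $(q_C,v)$. We obtain a surface $R$ with a proper action of $G$.

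The pieces of level less than $n$ have compact union. Its complement has one component for each vertex of level $n$, and each component has infinite genus. Hence $E(R)=E^g(R)=Z$ as $G$-spaces.

The point $(q_{C_i},v_i)$ has stabilizer $C_i$. Use Lemma~\ref{lem:block} at this point to embed $GU_i$ in the pieces of level $i$. Together with the identity on $Z$, this gives an equivariant injection $\iota\colon E\to\widehat R$ that is continuous on $P$.

To check continuity at $z\in Z$, it suffices to consider sequences $gu_k\to z$ with $g\in G$ fixed and $u_k\in U_{i_k}$. Then $i_k\to\infty$ and $gz_{i_k}\to z$. So for every $n$, the vertices $gv_{i_k}$ eventually descend from the vertex of level $n$ containing $z$. Hence $\iota(gu_k)\to z$. Thus $\iota$ is an embedding, and $G$ acts properly on $\widehat R\setminus\iota(E)\cong S$. \qed

\subsection{Proof of Theorem~\ref{thm:numerical}}

In this subsection, an \emph{orbit} is an orbit of the homeomorphism group of $E$. If a homeomorphism between clopen sets sends $x$ to $y\neq x$, then $x$ and $y$ lie in one orbit, since we can exchange small disjoint neighborhoods of them. Let $Y$ be the union of the finite orbits of planar ends.

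A clopen neighborhood of $x$ inside a good one is good. So by compactness there is a partition $E=U_1\sqcup\dots\sqcup U_r$ in which each $U_j$ is a good neighborhood of some end $x_j$. Choose it with $r$ minimal. If $x_j$ is planar, then it is a star point of $U_j$. There are thus three kinds of pieces:
\begin{itemize}
\item[(i)] $x_j$ is non-planar;
\item[(ii)] $x_j$ is planar and $U_j$ has several star points;
\item[(iii)] $x_j$ is planar and is the only star point of $U_j$.
\end{itemize}

\begin{lemma}\label{lem:Y}
The set $Y$ consists of the points $x_j$ of kind \textup{(iii)}. In particular, it is finite.
\end{lemma}

\begin{proof}
Let $y\in Y\cap U_j$. A neighborhood of $y$ has copies arbitrarily close to $x_j$. So $x_j$ lies in the closure of the finite orbit of $y$, and hence in the orbit itself. Therefore $x_j$ is planar and $y$ is a star point of $U_j$. In kind (ii) we have $U_j\cong U_j\sqcup U_j$ by Lemma~\ref{lem:star}, which makes every orbit meeting $U_j$ infinite. So we are in kind (iii) and $y=x_j$.

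Conversely, suppose that $x_j$ is of kind (iii) and has infinite orbit. Two points of the orbit lie in one piece $U_k$, which therefore contains two disjoint copies of $U_j$. We have $k\neq j$, because every copy of $U_j$ in $U_j$ contains $x_j$. Since $U_k$ is good, every neighborhood of $x_k$ contains two disjoint copies of $U_j$, and one of them misses $x_k$. So $x_k$ absorbs $U_j$, and $U_j\cup U_k\cong U_k$. Then $U_j\cup U_k$ is a good neighborhood of $x_k$, contrary to the minimality of $r$.
\end{proof}

Let $Y_1,\dots,Y_k$ be the orbits in $Y$. If $G$ acts properly on $S$, then the $Y_i$ are disjoint invariant subsets of the surface $S\cup P$, where stabilizers are cyclic. So the conditions of the theorem are necessary.

Conversely, these conditions provide an action of $G$ on each $Y_i$ with cyclic stabilizers. In finite genus they also provide an equivariant embedding of $Y$ in the closed surface. By Theorem~\ref{thm:finite}, it suffices to extend this action to $E$ so that it is free on $P\setminus Y$. We treat the three kinds of pieces separately.

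By Lemma~\ref{lem:star}(2), the pieces of kind (iii) centered in $Y_i$ are all homeomorphic to one pointed space $W_i$, and $W_i\cong W_i^{\vee G}$. Their union is thus $Y_i\times W_i^{\vee G}$. The diagonal action on it is free away from $Y_i$. A piece $U_j$ of kind (ii) is homeomorphic to $G\times U_j$, and so it carries a free action.

Let $X\supset Z$ be the union of the pieces of kind (i). Partition $X\setminus Z$ into compact open sets $A_l$, each contained in one piece, with diameters tending to zero. Each $A_l$ lies in a good neighborhood of some $z_l\in Z$. For every $\varepsilon>0$, finitely many good neighborhoods of points of $Z$, of diameter less than $\varepsilon$, cover $Z$. All but finitely many $A_l$ lie in one of them. So we can choose the $z_l$ with $\diam(A_l\cup\{z_l\})\to0$. Every neighborhood of $z_l$ contains a copy of $A_l$, which misses $Z$ because it is planar.

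Let $X'$ be obtained from $G\times X$ by identifying the $|G|$ subspaces $\{g\}\times Z$ with each other. Lemma~\ref{lem:absorb}, applied to the sets $\{g\}\times A_l$ with $g\neq1$, gives $X'\cong X$. The natural action of $G$ on $X'$ is free on the planar points. \qed

\begin{lemma}\label{lem:countable}
If $P$ is countable, then $S$ is planar-stable.
\end{lemma}

\begin{proof}
By the classification of countable compact spaces, all small clopen neighborhoods of a planar end are homeomorphic, and their type depends only on the Cantor--Bendixson rank of the end. So these neighborhoods are good.

Let $x\in Z$. The ranks of the planar ends in a clopen neighborhood $U$ of $x$ form an initial segment of the ordinals. Choose $U$ so that this segment is minimal. Then each rank occurring in $U$ occurs in every neighborhood of $x$, and hence infinitely often there. A clopen set of planar ends in $U$ is a finite disjoint union of small neighborhoods as above. So it has a copy in every neighborhood of $x$.
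\end{proof}

\begin{remark}\label{rem:unstable}
Theorem~\ref{thm:numerical} fails without planar-stability. The following example is modeled on the non-tame examples in \cite{MR}. For $n\geq1$, form $T_n$ by identifying the point $\omega^n$ of $\omega^n+1$ with a point of a Cantor set, and call this point $t_n$. Let $E$ be the disjoint union of the one-point compactifications of $\bigsqcup_nT_n$ and $\bigsqcup_n\N\times T_n$. Let the two added points $y$ and $z$ be the only non-planar ends. Every planar end has infinite orbit, so the numerical condition holds for all finite groups.

The points $t_n$ in the various copies of the $T_n$ are the only planar ends with neither a countable nor a perfect neighborhood, and $n$ can be read off from the ranks of nearby points. So every homeomorphism fixes $z$, the only limit of the points $t_1$. It then fixes $y$, and hence all but finitely many of the $t_n$ in the first summand. Every finite group acting on $E$ thus fixes a planar end, and all realizable finite groups are cyclic.
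\end{remark}

\subsection{Proof of Theorems~\ref{thm:main} and \ref{thm:geometry}}

We need two more lemmas. The first is classical.

\begin{lemma}\label{lem:plane}
A group acts properly on the plane with non-compact quotient if and only if it is a free product of at most countably many cyclic groups.
\end{lemma}

\begin{proof}
Given such an action, take $\Theta$ and $N$ from Lemma~\ref{lem:spine}. The graph $\pi^{-1}(\Theta)$ is a deformation retract of $\pi^{-1}(N)\cong\R^2$, so it is a tree. Its edge stabilizers are trivial and its vertex stabilizers are cyclic, so Bass--Serre theory gives the free product. Conversely, such a free product is the orbifold fundamental group of a plane with a closed discrete set of punctures and cone points. A non-compact orientable $2$-orbifold has the plane as its universal cover.
\end{proof}

\begin{lemma}\label{lem:selfsimilar}
Let $E$ be self-similar and $G$ be countable. Suppose that $g(S)=\infty$, or that $g(S)=0$ and $G$ is a free product of cyclic groups. Then $G$ acts properly on $S$ with non-compact quotient.
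\end{lemma}

\begin{proof}
Let $x$ be a star point. It is non-planar exactly when $g(S)=\infty$, because $Z$ is closed. If $g(S)=0$, let $R$ be the plane with an action from Lemma~\ref{lem:plane}. If $g(S)=\infty$, let $R$ be the Loch Ness monster, which is a regular cover of itself with deck group $G$ \cite[Section~7]{APV}. In both cases $R$ has one end and $R/G$ is not compact.

Partition $E\setminus\{x\}$ into compact open sets $A_i$. Let $T_i$ be a surface with end space $A_i$, of genus zero if $A_i$ is planar. Attach the $T_i$ to $R$ as in Section~\ref{ssec:sums}. The result has genus $g(S)$ and end space $E^{\vee G}$, which is homeomorphic to $E$ by Lemma~\ref{lem:star}.
\end{proof}

In each case of Theorem~\ref{thm:main} we prove two statements:
\begin{itemize}
\item[(A)] every group that acts properly on $S$ is in the list;
\item[(B)] every group in the list has a flexible action on $S$.
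\end{itemize}
Together with Proposition~\ref{prop:flat}, they give Theorem~\ref{thm:main} and the equivalences in Theorem~\ref{thm:geometry}. For an infinite group acting properly, $\Lambda$ denotes the set from Proposition~\ref{prop:limit}.

\textbf{Case (1).} Groups that act properly are countable, and (B) is Lemma~\ref{lem:selfsimilar}.

\textbf{Case (2).} There is no star point. So if $G$ is infinite, then $|\Lambda|=2$ and $G$ is virtually cyclic. This is (A).

For (B) we may assume that $G$ is infinite, since a finite group $G$ is a subgroup of $G\times\Z$. Being finitely generated, $G$ is the deck group of a regular cover $R$ of a closed surface of genus at least $3$. The surface $R$ has two ends, because $G$ does, and every orbit accumulates at both. Take $F$ from Lemma~\ref{lem:translatable}. Attach a surface of positive genus with end space $F$ along one orbit. The result has end space $F^\infty\sqcup F^\infty$ with both added points non-planar, so it is homeomorphic to $S$. The action is free and the quotient has genus at least $3$, so the action is flexible.

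\textbf{Case (3a).} If $G$ acts properly, it acts conformally for some complex structure on $S$. By Koebe's uniformization theorem, this planar Riemann surface is a domain in the sphere. By Maskit's theorem \cite{Mas}, every such domain is conformally equivalent to one all of whose conformal automorphisms are M\"obius transformations. This proves (A).

For (B), let $G$ be a function group. If $G$ is finite, attach $S$ to the sphere along a free orbit. The result is planar with end space $G\times E\cong E$.

If $G$ is infinite, it acts properly on a planar surface $\Omega$. Let $\Lambda$ be its limit set in the sphere $\widehat\Omega$. Then $G$ acts properly on $R=\widehat\Omega\setminus\Lambda$, whose end space is $\Lambda$. Attach $S$ to $R$ along a free orbit. The result is planar and has non-compact quotient. Its end space $X$ consists of $\Lambda$ and of copies of $E$, and every open set meeting $\Lambda$ contains one of these copies.

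Now embed $\Lambda$ as a nowhere dense closed subset of the Cantor set of star points of $E$. Every open subset of $E$ that meets $\Lambda$ contains a star point outside $\Lambda$, and hence a copy of $E$ disjoint from $\Lambda$. Corollary~\ref{cor:compare} gives $X\cong E$.

\textbf{Cases (3b) and (3c).} Let $x$ be the star point and let $G$ act properly. Then $G$ fixes $x$. The surface is not translatable: the space $F^\infty\sqcup F^\infty$ has an involution without fixed points, so it cannot have a unique star point. Hence $\Lambda=\{x\}$ if $G$ is infinite. Whether finite or not, $G$ acts properly on the plane $\widehat S\setminus\{x\}$. It preserves a complete metric of constant curvature there, which proves (A) in case (3b).

Suppose that this action on the plane is cocompact. Then there is a compact open set $F\subset E\setminus\{x\}$ whose translates cover $E\setminus\{x\}$. The point $x$ absorbs $F$ by Lemma~\ref{lem:star}, and so does the added point of $F^\infty$. Corollary~\ref{cor:compare} gives $E\cong F^\infty$. So in case (3c) the quotient is not compact, and (A) follows from Lemma~\ref{lem:plane}.

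For free products of cyclic groups, (B) is Lemma~\ref{lem:selfsimilar}. By Lemma~\ref{lem:plane}, it remains to treat a group that acts cocompactly on the plane, in the case $E\cong F^\infty$. Attach a planar surface with end space $F$ along a free orbit. The result is planar with end space $F^\infty$. Its quotient is not compact, since $F\neq\varnothing$.

\textbf{Case (4).} Let $G$ act properly. Then $G$ acts properly on the complement of two points in the sphere $\widehat S$. Indeed, take the two points of $\Lambda$ if $G$ is infinite, and the ends $e_\pm$ from Lemma~\ref{lem:translatable} if $G$ is finite. With an invariant complex structure, this annulus is $\{r<|z|<r'\}$ for some $0\leq r<r'\leq\infty$. Each of its automorphisms has the form $z\mapsto cz$ or $z\mapsto c/z$. The elements of $G$ of the first form make up a discrete subgroup $A<\C^*$, so $A$ is $\Z/n$ or $\Z\times\Z/n$. Any element of the second form is an involution that inverts $A$. This proves (A).

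For (B) it suffices to treat the infinite groups in the list, since they contain the finite ones. They act properly on $\C^*$, generated by $z\mapsto2z$, $z\mapsto e^{2\pi i/n}z$ and possibly $z\mapsto1/z$. The space $F$ from Lemma~\ref{lem:translatable} is not empty, because $S$ has infinite type. Attaching a planar surface with end space $F$ along a free orbit gives an action on $S$ with non-compact quotient.

\textbf{Case (5).} By Proposition~\ref{prop:limit}, an infinite group can act properly only in cases (1)--(4). For finite groups, (A) and (B) were proved in Section~\ref{ssec:finite}.

It remains to prove the assertion on area. Around a point with trivial stabilizer, a small disk has pairwise disjoint images under $\Isom(M)$, all of the same area. So finite area forces $\Isom(M)$ to be finite. The converse is part of Proposition~\ref{prop:flat}. \qed

\section{Proofs of the results on Veech groups}\label{sec:veech}

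We first show that an action with non-compact quotient can be made affine with any prescribed derivative.

\begin{proposition}\label{prop:affine}
Let $G$ act properly on a surface $S$ with non-compact quotient, and let $\rho\colon G\to\GL^+(2,\R)$ be any homomorphism. Then there is a translation structure $M$ on $S$ such that $\Aff(M)=G$ and each $g\in G$ has derivative $\rho(g)$.
\end{proposition}

\begin{proof}
Take $\Theta$ from Lemma~\ref{lem:spine} and put $\widetilde\Theta=\pi^{-1}(\Theta)$. We construct a smooth map $\phi$ from a neighborhood of $\widetilde\Theta$ to $\R^2=\C$ that satisfies $\phi\circ g=\rho(g)\circ\phi$ for all $g\in G$.

Choose non-collinear points $a_1,a_2,a_3\in\R^2$. Let $\mathcal A$ be the set of affine maps of the plane that send each $a_j$ into $\rho(G)a_j$. This set is countable, so some point $a_0$ is fixed by no element of $\mathcal A$ other than the identity.

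\emph{Vertices.} Choose a locally finite invariant family of small disjoint closed disks around the vertices of $\widetilde\Theta$, each meeting the graph in initial segments of the incident edges. Pick one vertex from each orbit. We may assume that its disk is $\{|z|\leq2\}$ in a holomorphic coordinate in which the stabilizer acts by rotations. After subdividing an edge of $\Theta$, we may assume that four of the chosen vertices, say $v_0,\dots,v_3$, have trivial stabilizer. Put
\[
\phi=a_0+u(z)\ \text{ at }v_0,\qquad \phi=a_j+z^{j+3}\ \text{ at }v_j\quad(j=1,2,3),
\]
where $u(z)=3z^4-8z^3+6z^2$. As $u'(z)=12z(z-1)^2$, the map $u$ has local degree $2$ at $0$, local degree $3$ at $1$, and no other critical point. At the other chosen vertices with trivial stabilizer, put $\phi=z$.

Suppose that the stabilizer of a chosen vertex is generated by $t\colon z\mapsto\zeta z$, where $\zeta=e^{2\pi i/m}$ and $m\geq2$. The order of $\rho(t)$ divides $m$. So $\rho(t)=L\circ\zeta^k\circ L^{-1}$ for some $L\in\GL^+(2,\R)$ and some integer $k$, which we may take to be at least $7$. Put $\phi=L(z^k)$ on this disk. Then $\phi\circ t=\rho(t)\circ\phi$. Hence $\phi$ extends equivariantly to all the disks.

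\emph{Edges.} The group $G$ acts freely on the edges of $\widetilde\Theta$. Pick one edge from each orbit. Extend $\phi$ over it as an immersed arc, which is possible because any two germs of immersed arcs in the plane can be joined. Then extend $\phi$ to a band around the edge so that the derivative in the normal direction is positively transverse to this arc. This is a convex condition, and it already holds where the edge leaves the disks. Extend equivariantly to the other edges.

Let $N$ be a regular neighborhood of $\Theta$ made of the images of the open disks and of sufficiently thin bands. On $\pi^{-1}(N)\cong S$, the map $\phi$ is an orientation-preserving local diffeomorphism away from the branch points listed above. It defines a translation structure $M$ on which each $g\in G$ is affine with derivative $\rho(g)$.

\emph{There are no other affine maps.} Let $f\in\Aff(M)$. Since $M$ is connected, $\phi\circ f=\alpha\circ\phi$ for an invertible affine map $\alpha$ of the plane. So $f$ preserves the local degree of $\phi$. The degrees $2,4,5,6$ occur exactly on the orbits of $v_0,v_1,v_2,v_3$ respectively, so $f$ preserves each of these orbits. After composing with an element of $G$, we may assume that $f(v_0)=v_0$. Then $\alpha$ belongs to $\mathcal A$ and fixes $a_0$, so it is the identity.

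The segment from $a_0$ to $a_0+1$ has two lifts under $\phi$ that start at $v_0$. They are the intervals from $0$ to $1$ and from $0$ to $-1/3$ in the coordinate $z$. Only the first ends at a cone point, so $f$ fixes it pointwise. As $f$ has trivial derivative, it is the identity. Hence $\Aff(M)=G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:veech}}

$(1)\Rightarrow(2)$: Apply (1) to the group of rotations of finite order.

$(2)\Rightarrow(3)$: Let $H<\Gamma(M)$ be isomorphic to $\Q/\Z$. Post-composing the charts of $M$ with a matrix conjugates the Veech group. So we may assume that an element of order $3$ in $H$ is a rotation. Its centralizer in $\GL^+(2,\R)$ is $\C^*$, whose torsion elements are rotations. Hence $H<\SO(2,\R)$, and the preimage of $H$ in $\Aff(M)$ is a subgroup of $\Isom(M)$ that is not finitely generated. So $\Isom(M)$ is not virtually cyclic, and $S$ falls under case (1) or case (3) of Theorem~\ref{thm:main}.

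$(3)\Rightarrow(1)$: Let $H<\GL^+(2,\R)$ be countable, and let $\rho\colon G\to H$ be a surjection from a free group of countable rank. By Lemma~\ref{lem:selfsimilar}, $G$ acts properly on $S$ with non-compact quotient. Proposition~\ref{prop:affine} gives a translation structure $M$ on $S$ with $\Gamma(M)=\rho(G)=H$. \qed

\end{document}
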